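\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\ad}{\operatorname{ad}}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title{Frobenius groups of automorphisms with\\ non-cyclic kernels or solvable fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Frobenius group $FH$ with kernel $F$ and complement $H$ of order $q$ act on a finite group $G$ so that $C_G(F)=1$. For cyclic $F$, Khukhro, Makarenko, and Shumyatsky bounded the nilpotency class and the exponent of $G$ using those of $C_G(H)$. We show that cyclicity matters only at small primes. If $C_G(H)$ has class $c$, then the class of $G$ is bounded in terms of $c$ and $q$ alone, provided that the non-cyclic chief factors of $FH$ inside $F$ involve only primes greater than some number $N(c,q)$. The supersolvable case answers a question of Caldeira and de Melo. The exponent theorem is extended to abelian kernels that are cyclic at small primes, and is shown to fail for arbitrary kernels. For Lie rings we also replace nilpotency by solvability: if $F$ is cyclic, $C_L(F)=0$, and $C_L(H)$ has derived length $d$, then the derived length of $L$ is bounded in terms of $d$ and $q$. Examples show that the restrictions on small primes cannot be dropped.
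\end{abstract}

\noindent\textbf{Keywords.} Frobenius group, automorphism, finite group, graded Lie ring, nilpotency class, derived length, exponent

\section{Introduction}

Let $FH$ be a finite Frobenius group with kernel $F$ and complement $H$ of order $q$, acting by automorphisms on a finite group $G$ so that $C_G(F)=1$. Mazurov's problem 17.72 in \cite{kour} prompted the study of how far $C_G(H)$ controls $G$ in this situation. Following the solution of its first part by Makarenko and Shumyatsky \cite{ms}, two theorems for \emph{cyclic} $F$ were proved by Khukhro, Makarenko, and Shumyatsky \cite{kms}. If $C_G(H)$ is nilpotent of class $c$, then the class of $G$ is bounded in terms of $c$ and $q$. If $C_G(H)$ has exponent $e$, then the exponent of $G$ is bounded in terms of $e$ and $|FH|$. Iusa \cite{iusa} showed that the first bound must depend on $q$.

Less is known for other kernels. The nilpotency theorem fails for the Frobenius group of order 12, see \cite{kms}. Caldeira and de Melo \cite{cm} proved it for supersolvable $FH$ with a bound that also depends on $|F|$, and asked if this dependence can be removed. Shumyatsky \cite{shu} proved the exponent theorem for coprime actions of the Frobenius group of order 12, and the question for general kernels is raised in \cite{rs}. For Lie algebras with solvable rather than nilpotent fixed points of $H$, the closest result known to us is that of Makarenko \cite{mak}, who bounded the derived length when $F$ is cyclic, $q=2$, and the fixed-point subalgebra of $H$ is metabelian.

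The present paper goes further in all three directions. We call a finite abelian group \emph{$N$-cyclic} if its Sylow $\ell$-subgroups are cyclic for all primes $\ell\le N$. Preliminary facts are collected in \S\,2.

In \S\,3 we consider the exponent. Theorem~\ref{t-exp} states that if $F$ is abelian and $N$-cyclic for a suitable $N=N(e,q)$, then the exponent of $G$ is bounded in terms of $e$ and $|FH|$. The associated Lie algebra is no longer covered by Kreknin's theorem. We prove that its eigenvectors are ad-nilpotent by combining the action of $H$ with that of a Galois group, and then apply Zelmanov's theorem.

In \S\,4 we prove a solvability criterion for graded Lie rings in which the solvability identity is known to hold only for `independent' sequences of degrees. It generalizes the criterion of \cite[\S\,4]{kms}, which concerns the nilpotency identity and goes back to \cite{kh08,ms}. The proof there produces ideals with few non-trivial components. We show instead that a subring containing all but a few components contains a term of the derived series.

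In \S\,5 this gives Theorem~\ref{t-sol}: if $FH$ acts on a Lie ring $L$ with $C_L(F)=0$, the kernel $F$ is cyclic, and $C_L(H)$ is solvable of derived length $d$, then $L$ is solvable of derived length bounded in terms of $d$ and $q$. Abelian $N$-cyclic kernels are also allowed, for a suitable $N=N(d,q)$. There are consequences for connected Lie groups, torsion-free locally nilpotent groups, and some finite groups.

In \S\,6 we prove the main result on finite groups, Theorem~\ref{t-class}: \emph{there is a number $N=N(c,q)$ such that if $C_G(H)$ is nilpotent of class $c$ and every chief factor of $FH$ inside $F$ is $N$-cyclic, then the class of $G$ is bounded in terms of $c$ and $q$ only.} Here $F$ need not be abelian. The hypothesis holds for every supersolvable $FH$, which answers the question in \cite{cm}. It also holds for every $F$ whose order has no prime divisors up to $N$.

The examples at the end of \S\,6 show that $N(c,q)\ge q-1$ whenever $q-1$ is an odd prime. They also give negative answers to the question in \cite{rs} and to the question in \cite{kms} whether the nilpotency theorem holds for Lie rings with arbitrary additive group.

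Three problems remain open. We do not know if $N(c,q)=q$ suffices. Our bound for the exponent still depends on $|F|$, so part (b) of Mazurov's problem is not settled. Finally, the analogue of Theorem~\ref{t-sol} for arbitrary finite groups is not obtained.

\medskip
Throughout, $FH$ is a finite Frobenius group with kernel $F$ and complement $H$ of order $q$. Actions need not be faithful. A quantity is ``$(a,b)$-bounded'' if it is at most some function of $a$ and $b$. Commutators are left-normed, and $[X,{}_sY]$ stands for $[X,Y,\dots,Y]$ with $s$ copies of $Y$. The commutators $\delta_d$ in $2^d$ variables are given by $\delta_0=x_1$ and $\delta_{d+1}=[\delta_d,\delta_d]$, with disjoint sets of variables in the two halves.

\section{Fixed points and independent sequences}

We begin with the facts that we need from \cite[\S\,2]{kms}.

\begin{lemma}\label{l-kms}
Suppose that $FH$ acts on a finite group $G$ with $C_G(F)=1$.

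{\rm (a)} If $K$ is an $FH$-invariant normal subgroup, then $C_{G/K}(F)=1$ and $C_{G/K}(H)=C_G(H)K/K$.

{\rm (b)} The subgroups $C_G(H)^f$, $f\in F$, generate $G$.

{\rm (c)} For every prime $p$ there is an $FH$-invariant Sylow $p$-subgroup of $G$.

{\rm (d)} If $C_G(H)$ is nilpotent, then so is $G$.
\end{lemma}

Since $F$ is nilpotent, $F=F_p\times F_{p'}$ for every prime $p$. If $F$ acts fixed-point-freely on a finite or abelian $p$-group, then so does $F_{p'}$, for otherwise $F_p$ would have a non-trivial fixed point in the centralizer of $F_{p'}$. For a non-trivial group of this kind we may therefore replace $FH$ by the Frobenius group $F_{p'}H$.

\subsubsection*{Modules}

Let $n$ be a multiple of $|F|$, let $\omega$ be a primitive complex $n$th root of unity, and put $R=\Z[1/n,\omega]$. Differences of distinct powers of $\omega$ are units of $R$. Since $R$ is flat over $\Z$, tensoring with $R$ commutes with taking fixed points. For an abelian group $V$, the kernel of $V\to V\otimes R$ consists of the elements annihilated by a power of $n$.

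Choose a part $1=F_0<F_1<\dots<F_r=F$ of a chief series of $FH$. Each $F_i/F_{i-1}$ is elementary abelian and centralized by $F$. It is thus an irreducible $H$-module and can be generated by $q$ elements. Every non-trivial element of $H$ acts fixed-point-freely on this factor and on its character group.

Let $V$ be an $RFH$-module with $C_V(F)=0$. We call the submodule $V[i]=[C_V(F_{i-1}),F_i]$ the \emph{$i$th level} of $V$. Then
$$V=\bigoplus_i V[i],\qquad V[i]=\bigoplus_{a\ne0}V[i]_a,$$
where $V[i]_a$ is the eigenspace for the character $a$ of $F_i/F_{i-1}$. We write character groups additively, with $H$ acting so that $(V[i]_a)^h=V[i]_{ah}$. For $x\in V$ put $x^*=\sum_{h\in H}x^h$.

\begin{lemma}\label{l-level}
Let $V$ be an $RFH$-module with $C_V(F)=0$.

{\rm (a)} In every quotient module of $V$, the fixed points of $F$ are trivial and those of $H$ are images of elements of $C_V(H)$.

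{\rm (b)} There is a subset $T_i\subseteq F_i$ with $|T_i|\le q^q$ such that $V[i]=\sum_{z\in T_i}C_{V[i]}(H)^z$.
\end{lemma}

\begin{proof}
(a) The assertion about $F$ holds because $n$ is invertible. The group $H$ permutes the above eigenspaces of the quotient freely, so each of its fixed points has the form $x^*$ and can be lifted.

(b) Let $z_1,\dots,z_q$ generate $F_i$ modulo $F_{i-1}$, and let $T_i$ consist of the products $z_1^{k_1}\cdots z_q^{k_q}$ with $0\le k_j<q$. Take $x\in V[i]_a$. For each $h\ne1$ choose a generator $z_{j(h)}$ on which the characters $a$ and $ah$ differ. The operator $\prod_{h\ne1}\bigl(z_{j(h)}-(ah)(z_{j(h)})\bigr)$ acts on $V[i]$ as a linear combination of elements of $T_i$, and it takes $x^*$ to a unit multiple of $x$.
\end{proof}

\subsubsection*{Independent sequences}

Let $M$ be a finite abelian group on which $H$ acts so that every $h\ne1$ is fixed-point-free. The map $b\mapsto bh-bh'$ is then injective for $h\ne h'$. For a sequence $\mathbf a=(a_1,\dots,a_s)$ in $M$, let $\Sigma(\mathbf a)$ be the set of all sums
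\begin{equation}\label{e-sum}
(a_1-a_1h_1)+\dots+(a_s-a_sh_s),\qquad h_i\in H.
\end{equation}
It contains $0$ and has at most $q^s$ elements. A sum \eqref{e-sum} is called \emph{proper} if some $h_i\ne1$.

\begin{definition}
For $D\subseteq M$, the sequence $\mathbf a$ is \emph{$D$-independent} if none of its proper sums lies in $D$. It is \emph{independent} if it is $\{0\}$-independent.
\end{definition}

For cyclic $M$ and $D=\{0\}$ this is the notion used in \cite{ms,kms}. Allowing other sets $D$ is what makes the induction in \S\,4 possible.

\begin{lemma}\label{l-ind}
{\rm (a)} The one-term sequence $(b)$ is $D$-independent for all but at most $q|D|$ elements $b$. An independent sequence of length $s$ remains independent after adjoining $b$ for all but at most $q^{s+1}$ elements $b$.

{\rm (b)} Let $H$ act on an $M$-graded Lie ring $L$ so that $L_a^h=L_{ah}$. If $C_L(H)$ satisfies a multilinear identity $w=0$, then $w(x_1,\dots,x_s)=0$ whenever $x_i\in L_{a_i}$ and $(a_1,\dots,a_s)$ is independent.
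\end{lemma}

\begin{proof}
(a) For each $h\ne1$ there are at most $|D|$ elements $b$ with $b-bh\in D$. For the second assertion take $D=-\Sigma(\mathbf a)$.

(b) By independence, the component of $w(x_1^*,\dots,x_s^*)=0$ of degree $a_1+\dots+a_s$ is $w(x_1,\dots,x_s)$.
\end{proof}

\begin{lemma}\label{l-const}
There is a number $N_1(s,q)$ such that the sequence $(a,\dots,a)$ of length $s$ is independent whenever the order of $a\in M$ is divisible by a prime greater than $N_1(s,q)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the quotient of $\Z H$ by the ideal generated by the sums $\sum_{g\in\langle h\rangle}g$ for $h\ne1$. Then $M$ is a $\Lambda$-module. Let $\eta=\sum_{i=1}^s(1-h_i)$, where, say, $h_1\ne1$. Give $\Lambda\otimes\mathbb R$ an $H$-invariant Euclidean norm. If $v\eta=0$ for some $v\in\Lambda\otimes\mathbb R$, then $sv=\sum vh_i$, and the case of equality in the triangle inequality gives $vh_1=v$. Hence $|h_1|v=\sum_{g\in\langle h_1\rangle}vg=0$ and $v=0$.

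Thus $\eta$ is invertible in $\Lambda\otimes\mathbb Q$, so $\eta\eta'=k$ for some $\eta'\in\Lambda$ and some positive integer $k$. If $a\eta=0$, then $ka=0$. For given $s$ and $q$ there are only finitely many choices of $H,h_1,\dots,h_s$, and we take the largest of the corresponding numbers $k$.
\end{proof}

\section{Bounding the exponent}

We follow the scheme of \cite{ks99,kms}, which passes through Lazard's Lie algebra to a powerful subgroup. Two lemmas on Lie algebras are needed.

\begin{lemma}\label{l-zel}
Let $L$ be a Lie algebra over a finite field $\F$, graded by a finite abelian group $M$ with $L_0=0$ and generated by $m$ homogeneous elements. If $(\ad x)^k=0$ for all homogeneous $x$, then $L$ is nilpotent of $(|\F|,|M|,m,k)$-bounded class.
\end{lemma}

\begin{proof}
Take the free Lie algebra on $m$ generators of the given degrees. Impose the relations that commutators of degree $0$ vanish and that $(\ad x)^k=0$ for all commutators $x$ in the generators. The quotient is $M$-graded with trivial zero component, so it satisfies a polynomial identity by the theorem of Bahturin and Zaicev \cite{bz}. By Zelmanov's theorem \cite{zel}, a finitely generated Lie algebra with a polynomial identity is nilpotent if all commutators in the generators are ad-nilpotent. This nilpotent algebra maps onto $L$, and there are only finitely many choices of the degrees.
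\end{proof}

For a subalgebra $S$ of a Lie algebra $L$ of characteristic $p$, let $P(S)$ be the restricted Lie subalgebra of $\operatorname{End}L$ generated by $\ad S$. It is spanned by the operators $(\ad x)^{p^i}$, $x\in S$, and $[P(S),P(S)]\subseteq\ad[S,S]$. Therefore $P(S)/P([S,S])$ is an abelian restricted Lie algebra, and the $p$th power map is additive on it.

\begin{lemma}\label{l-restr}
Let $S$ be solvable of derived length at most $t$, and let $m$ be a power of $p$. If every $S^{(i)}$ is spanned by elements $x$ with $(\ad x)^m\in P(S^{(i+1)})$, then $(\ad y)^{m^t}=0$ for all $y\in S$.
\end{lemma}

\begin{proof}
By additivity, the $m$th power map takes all of $P(S^{(i)})$ into $P(S^{(i+1)})$. Apply this $t$ times.
\end{proof}

\begin{theorem}\label{t-exp}
There is a number $N=N(e,q)$ with the following property. Suppose that $FH$ acts on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ has exponent $e$. If $F$ is abelian and $N$-cyclic, then the exponent of $G$ is $(e,|FH|)$-bounded.
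\end{theorem}

\begin{proof}
Put $N=N_1(e^{e+1},q)$. By Lemma~\ref{l-kms}(b,c), every prime dividing $|G|$ divides $e$, and we may assume that $G$ is a non-trivial $p$-group and $C_G(H)$ has exponent dividing $e=p^s$. We may also assume that $p\nmid|F|$. Since the $FH$-orbit of an element generates an invariant subgroup, we may assume that $G$ has at most $|FH|$ generators.

Let $D_i$ be the terms of the Jennings--Zassenhaus filtration of $G$, and let $L_p(G)$ be the subalgebra of $\bigoplus D_i/D_{i+1}$ generated by $D_1/D_2$. Choose the least $k>e$ such that $|F|$ divides $p^k-1$. Put $\F=\F_{p^k}$ and $L=L_p(G)\otimes\F$. The algebra $L$ has two compatible gradings: by the \emph{weight} $i$, and by the \emph{degree} $a\in M=\operatorname{Hom}(F,\F^\times)$. Lemma~\ref{l-kms}(a) gives $L_0=0$. By Kreknin's theorem \cite{kr}, there is an $|F|$-bounded number $t\ge1$ such that $\bigoplus_{b\in B}L_b$ has derived length at most $t$ for every cyclic subgroup $B\le M$.

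The Frobenius map of $\F$ induces a semilinear automorphism $\sigma$ of $L$. It commutes with $FH$, and $L_a^\sigma=L_{pa}$. By Lemma~\ref{l-kms}(a), an element of a single weight that is fixed by $\sigma$ and $H$ is the image of an element of $C_G(H)$. Lazard's lemma \cite[Lemma~3.1]{kms} therefore gives
\begin{equation}\label{e-laz}
(\ad X)^e=0\quad\text{if $X$ has a single weight and is fixed by $\sigma$ and $H$.}
\end{equation}

Let $M_1$ be the product of the Sylow $\ell$-subgroups of $M$ for $\ell\le N$. It is cyclic and $H$-invariant. Each weight component of each derived subalgebra of $\bigoplus_{b\in M_1}L_b$ is invariant under $\sigma$ and $FH$, and so is spanned by its $\sigma$-fixed elements. By Lemma~\ref{l-kms}(b) and \eqref{e-laz}, it is spanned by elements $x$ with $(\ad x)^e=0$. Lemma~\ref{l-restr} yields
\begin{equation}\label{e-small}
(\ad x)^{e^t}=0\qquad\text{for }x\in L_b,\ b\in M_1.
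\end{equation}

Now take any $a\in M$ and put $S=\bigoplus_{b\in\langle a\rangle}L_b$. This subalgebra is $\sigma$-invariant, though not necessarily $H$-invariant. Let $x\in S^{(i)}$ have a single weight and degree $b\notin M_1$. We claim that
\begin{equation}\label{e-large}
(\ad x)^e\in P(S^{(i+1)}).
\end{equation}
For $\lambda\in\F^\times$, apply \eqref{e-laz} to
$$X=\sum_{j=0}^{k-1}\sum_{h\in H}\lambda^{p^j}x^{\sigma^jh}.$$
Distinct characters $\lambda\mapsto\lambda^m$ of $\F^\times$ are linearly independent. We can therefore take the coefficient of $\lambda^e$ in $(\ad X)^e$, and then its component of degree $eb$. This gives
\begin{equation}\label{e-rel}
\sum \ad x^{\sigma^{j_1}h_1}\cdots\ad x^{\sigma^{j_e}h_e}=0,
\end{equation}
where the sum is over all $j_\nu,h_\nu$ such that
\begin{equation}\label{e-cond}
\sum_{\nu=1}^e p^{j_\nu}\equiv e \pmod{p^k-1}
\qquad\text{and}\qquad
\sum_{\nu=1}^e p^{j_\nu}(b-bh_\nu)=0.
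\end{equation}

These conditions force all $h_\nu$ to be $1$. To see this, in the first sum repeatedly replace $p$ equal terms $p^j$ by one term $p^{j+1}$, reading exponents modulo $k$. We end with a base $p$ expansion having at most $e<k$ non-zero digits. Both its value and $e$ lie strictly between $0$ and $p^k-1$, so the expansion is the single term $p^s$. There were fewer than $e$ replacements, and hence $j_\nu\equiv s-d_\nu\pmod k$ with $0\le d_\nu<e$. Multiplying the second condition by $p^{e-s}$ we obtain
$$\sum_{\nu=1}^e p^{e-d_\nu}(b-bh_\nu)=0.$$
This is a sum \eqref{e-sum} for a sequence $(b,\dots,b)$ of length at most $e^{e+1}$. By Lemma~\ref{l-const} it is not proper, as asserted.

Put $\xi_j=\ad x^{\sigma^j}\in P(S^{(i)})$. Now \eqref{e-rel} says that the coefficient of $\lambda^e$ in $(\sum_j\lambda^{p^j}\xi_j)^e$ is zero. Modulo $P(S^{(i+1)})$ this power equals $\sum_j\lambda^{ep^j}\xi_j^e$, where the exponents $ep^j$ are distinct modulo $p^k-1$. Hence $\xi_0^e\in P(S^{(i+1)})$, which is \eqref{e-large}.

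By \eqref{e-small} and \eqref{e-large}, Lemma~\ref{l-restr} applies to $S$ with $m=e^t$. So all elements of all the $L_a$ are ad-nilpotent of $(e,|F|)$-bounded index. By Lemma~\ref{l-zel}, the class of $L$ is $(e,|FH|)$-bounded. It follows that $G$ has a powerful characteristic subgroup of $(e,|FH|)$-bounded index \cite[Lemma~3.2]{kms}. By Lemma~\ref{l-kms}(b) this subgroup is generated by elements of order dividing $e$. Being powerful, it has exponent dividing $e$ \cite[Chapter~2]{ddms}.
\end{proof}

\section{Graded Lie rings with a selective solvability condition}

In this section $M$ is a finite abelian group with an action of $H$ as in \S\,2, and $L$ is an $M$-graded Lie ring. No action of $H$ on $L$ is assumed. In place of $L_0=0$ we use the weaker condition
\begin{equation}\label{e-zero}
[L,{}_uL_0]=0,
\end{equation}
which will be needed in \S\,6. Khukhro and Shumyatsky \cite{ks95} proved that a $(\Z/n\Z)$-graded Lie ring satisfying \eqref{e-zero} is solvable of $(n,u)$-bounded derived length; see also \cite[Theorem~2.3]{cm}.

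\subsubsection*{Few non-trivial components}

For cyclic $M$ and $L_0=0$ the next lemma is due to Shalev \cite{shalev}.

\begin{lemma}\label{l-few}
There is a number $N_2(m)$ such that if $M$ is $N_2(m)$-cyclic, and $L$ satisfies \eqref{e-zero} and has at most $m$ non-trivial components, then $L$ is solvable of $(m,u)$-bounded derived length.
\end{lemma}

\begin{proof}
Let $S$ consist of $0$ and the degrees of the non-trivial components. Let $U$ be the abelian group with generators $\bar a$, $a\in S$, and relations $\bar a+\bar b=\overline{a+b}$ whenever $a,b,a+b\in S$. For a given $m$ there are finitely many such presentations. So the order of the torsion subgroup $T$ of $U$ is at most some number $N_2(m)$.

Let $\pi\colon U\to M$ take $\bar a$ to $a$. By hypothesis $\pi(T)$ is cyclic. The group $U/(T\cap\ker\pi)$ is isomorphic to $\Z^r\oplus\pi(T)$ for some $r$, and the image of $\bar a$ in it is non-zero for $a\ne0$. Map $\Z^r$ to $\Z$ so that the non-zero $\Z^r$-parts of these images remain non-zero, and then reduce modulo a large prime. We obtain a homomorphism $\psi$ from $U$ to a finite cyclic group such that $\psi(\bar a)\ne0$ for $a\ne0$. The order of this cyclic group can be taken to be $m$-bounded, since there are finitely many presentations and finitely many subgroups of each $T$.

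Assigning the degree $\psi(\bar a)$ to $L_a$ gives a cyclic grading with the same zero component. The theorem of \cite{ks95} now applies.
\end{proof}

\subsubsection*{The solvability criterion}

\begin{proposition}\label{p-sol}
There are numbers $N_3(d,m,q,u)$ and $f(d,m,q,u)$ with the following property. Let $M$ be $N_3(d,m,q,u)$-cyclic and let $D\subseteq M$ have at most $m$ elements. Suppose that $L$ satisfies \eqref{e-zero} and that
\begin{equation}\label{e-sel}
\delta_d(x_1,\dots,x_{2^d})=0
\end{equation}
whenever the $x_i$ are homogeneous and their degrees form a $D$-independent sequence. Then $L$ is solvable of derived length at most $f(d,m,q,u)$.
\end{proposition}

\begin{proof}
We use induction on $d$, for all $m$ simultaneously. If $d=0$, then $L$ has at most $qm$ non-trivial components by Lemma~\ref{l-ind}(a), and Lemma~\ref{l-few} applies.

Let $d\ge1$. In this proof ``bounded'' means $(d,m,q,u)$-bounded. The induction hypothesis and Lemma~\ref{l-few} will be used only with bounded parameters, and $N_3(d,m,q,u)$ is chosen large enough for these uses.

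For a homogeneous subring $I$ and a set $E\subseteq M$, let $U(I,E)$ be the set of values of $\delta_{d-1}$ at homogeneous elements of $I$ whose degrees form an $E$-independent sequence. Applying the induction hypothesis to a quotient of $I$ we obtain
\begin{equation}\label{e-indhyp}
I^{(f(d-1,|E|,q,u))}\text{ lies in the ideal of $I$ generated by }U(I,E).
\end{equation}
Put $k=f(d-1,m,q,u)$.

\begin{lemma}\label{l-comm}
Let $x_1,\dots,x_{2^k}\in L$ be homogeneous, with sequence of degrees $\mathbf a$. Then $\delta_k(x_1,\dots,x_{2^k})$ commutes with $U(L,D-\Sigma(\mathbf a))$.
\end{lemma}

\begin{proof}
First regard the $x_i$ as free generators of a free Lie ring, graded by the given degrees. By the induction hypothesis, $\delta_k(x_1,\dots,x_{2^k})$ lies in the ideal generated by the commutators occurring in \eqref{e-zero} and the values of $\delta_{d-1}$ with $D$-independent degrees. This ideal is homogeneous in each generator. Take the multilinear part and return to $L$. We find that $\delta_k(x_1,\dots,x_{2^k})$ is a linear combination of elements
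$$v=[w,x_{i_1},\dots,x_{i_t}],\qquad w=\delta_{d-1}(g_1,\dots,g_{2^{d-1}}),$$
where the $g_j$ are commutators in the $x_i$ whose degrees form a $D$-independent sequence, and each $x_i$ occurs in $v$ exactly once.

Let $w'=\delta_{d-1}(y_1,\dots,y_{2^{d-1}})$, where the degrees of the $y_j$ form a $(D-\Sigma(\mathbf a))$-independent sequence. By the Jacobi identity, $[v,w']$ lies in the ideal generated by the elements
\begin{equation}\label{e-ww}
[w,\delta_{d-1}(y'_1,\dots,y'_{2^{d-1}})],
\end{equation}
where the $y'_j$ arise by commuting the $y_j$ with some of $x_{i_1},\dots,x_{i_t}$, each of these being used at most once in total.

Consider a proper sum \eqref{e-sum} for the degrees of the $g_j$ and $y'_j$ together. If the elements of $H$ attached to the $y'_j$ are all trivial, it is a proper sum for the $g_j$. Otherwise it equals a proper sum for the $y_j$ plus an element of $\Sigma(\mathbf a)$, because no $x_i$ occurs twice. In neither case does it lie in $D$. So the elements \eqref{e-ww} vanish by \eqref{e-sel}.
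\end{proof}

Put $m'=mq^{2^d}$.

\begin{lemma}\label{l-avoid}
There is a bounded number $j$ such that if $B\subseteq M$, $|B|\le m'$, and $K$ is the subring generated by the $L_b$ with $b\notin B$, then $L^{(j)}\subseteq K$.
\end{lemma}

\begin{proof}
We use the filtration familiar from transitive Lie algebras \cite{gs}:
$$K^0=K,\qquad K^{r+1}=\{x\in K^r\mid[x,L]\subseteq K^r\}.$$
The Jacobi identity and induction on $r$ give $[K^r,K]\subseteq K^r$. Put $B_0=B\cup\{0\}$ and $B_{r+1}=B_r-B_0$. Then
$$L_b\subseteq K^r\qquad\text{for }b\notin B_r.$$
Indeed, assume this for $r$ and let $b\notin B_{r+1}$. Then $L_b\subseteq K^r$, whence $[L_b,K]\subseteq K^r$. Also $[L_b,L_a]\subseteq L_{b+a}\subseteq K^r$ for $a\in B$. Since $L=K+\sum_{a\in B}L_a$, we get $L_b\subseteq K^{r+1}$.

A value of $\delta_k$ with an entry in $K^k$ lies in $[K^k,{}_kL]\subseteq K$. Writing $I=L^{(k)}$ and $J=I\cap K$, we therefore have
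$$I=J+W,$$
where $W$ is spanned by the values of $\delta_k$ at homogeneous elements with all degrees in $B_k$. Fix $h\in H\setminus\{1\}$ and define
$$E=\{b-bh\mid b\in B\}\ \cup\ \bigcup_{\mathbf a}\,(D-\Sigma(\mathbf a)),$$
where $\mathbf a$ runs over the sequences of length $2^k$ in $B_k$. The size of $E$ is bounded. Taking all $h_i=h$ in \eqref{e-sum}, we see that the sum of the terms of an $E$-independent sequence is not in $B$. Hence $U(I,E)\subseteq J$. By Lemma~\ref{l-comm}, $U(I,E)$ commutes with $W$.

Let $Y_r$ be the span of $[U(I,E),{}_rJ]$, and let $Y=\sum_{r\ge0}Y_r\subseteq J$. Then $Y$ is an ideal of $I$. Indeed, $[Y_0,I]=[Y_0,J]=Y_1$, and by induction on $r$,
$$[Y_{r+1},I]\subseteq[Y_r,I,J]+[Y_r,[J,I]]\subseteq[Y,J]+Y=Y.$$
By \eqref{e-indhyp}, a bounded term of the derived series of $I$ lies in $Y\subseteq K$.
\end{proof}

We return to the proposition. Every homogeneous subring $I$ of $L$ satisfies the same hypotheses as $L$, so Lemma~\ref{l-avoid} applies to it with the same $j$. By the Jacobi identity it follows that
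\begin{equation}\label{e-split}
I^{(j+1)}\subseteq[I,I^{(j)}]\subseteq\sum_{b\notin B}[I,I_b]
\qquad\text{whenever }|B|\le m'.
\end{equation}

Suppose that in a $D$-independent sequence of length $s<2^d$ a term $a$ is replaced by the two terms $a-b$ and $b$. In a sum \eqref{e-sum} these contribute
$$(a-b)-(a-b)h+b-bh'=(a-ah)+(bh-bh').$$
A proper sum with $h=h'$ is a proper sum for the old sequence. For each choice of elements of $H$ with $h\ne h'$, the sum lies in $D$ for at most $m$ values of $b$. So the new sequence is $D$-independent for all $b$ outside a set of size at most $mq^{s+1}\le m'$.

Now let $x\in L^{(d(j+1))}$ be homogeneous of degree $a$, where $(a)$ is $D$-independent. By \eqref{e-split} and the preceding paragraph, $x$ is a sum of commutators of two homogeneous elements of $L^{((d-1)(j+1))}$ whose degrees form a $D$-independent pair. In each summand we split the entries in the same way, one entry at a time, always choosing $B$ so that the whole sequence of degrees stays $D$-independent. After $d$ rounds, $x$ becomes a sum of values of $\delta_d$ with $D$-independent degrees. Hence $x=0$ by \eqref{e-sel}.

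Thus $L^{(d(j+1))}$ has at most $qm$ non-trivial components, and Lemma~\ref{l-few} completes the proof.
\end{proof}

\section{Bounding the derived length}

\subsubsection*{Lie rings}

\begin{theorem}\label{t-sol}
There is a number $N=N(d,q)$ with the following property. Suppose that $FH$ acts on a Lie ring $L$ so that $C_L(F)=0$ and $C_L(H)$ is solvable of derived length $d$. If $F$ is cyclic or, more generally, abelian and $N$-cyclic, then $L$ is solvable of $(d,q)$-bounded derived length.
\end{theorem}

\begin{proof}
Put $N=N_3(d,1,q,1)$, $f=f(d,1,q,1)$, and $n=|F|$. The Lie ring $L\otimes R$ is graded by the character group of $F$, with trivial zero component. By Lemma~\ref{l-ind}(b) it satisfies \eqref{e-sel} with $D=\{0\}$. By Proposition~\ref{p-sol} its derived length is at most $f$.

Hence $L^{(f)}$ lies in the direct sum of the ideals $T_p$ over the primes $p\mid n$, where $T_p$ is the $p$-primary torsion subgroup of $L$. If $T_p\ne0$, then $F_{p'}H$ satisfies the hypotheses on $T_p$, and $T_p$ has no $|F_{p'}|$-torsion. The first paragraph then gives $T_p^{(f)}=0$. Therefore $L^{(2f)}=0$.
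\end{proof}

\subsubsection*{Groups}

\begin{corollary}\label{c-sol}
Let $F$ be as in Theorem~\ref{t-sol}. Suppose that $FH$ acts on a group $G$ so that $C_G(F)=1$ and $C_G(H)$ has derived length $d$. Then $G$ is solvable of $(d,q)$-bounded derived length in each of the following cases:

{\rm (a)} $G$ is a connected Lie group and the action is continuous;

{\rm (b)} $G$ is torsion-free and locally nilpotent;

{\rm (c)} $G$ is finite and, for every $p$, its Sylow $p$-subgroups have class less than $p$.
\end{corollary}

\begin{proof}
In case (a), fixed-point subalgebras of the tangent algebra are the tangent algebras of the fixed-point subgroups. Theorem~\ref{t-sol} applies, and a connected Lie group has the same derived length as its Lie algebra.

In case (b) we may assume that $G$ is finitely generated. The fixed-point subgroups in its Mal'cev completion are the completions of those in $G$. Completion and the Mal'cev correspondence both preserve derived length \cite[Chapters~9, 10]{khbook}, so Theorem~\ref{t-sol} applies again.

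In case (c), Khukhro \cite{kh12} proved that $C_G(F)=1$ implies that $G$ and $C_G(H)$ have the same Fitting height, which here is at most $d$. By Lemma~\ref{l-kms}(a), the Sylow subgroups of the factors of the Fitting series inherit the hypotheses. We apply Theorem~\ref{t-sol} to each of them by means of the Lazard correspondence \cite[Chapter~10]{khbook}.
\end{proof}

\section{Bounding the nilpotency class}

Like Caldeira and de Melo \cite{cm}, we grade by the minimal normal subgroup $F_1$ and show that the zero component acts nilpotently. Two further arguments keep the bounds independent of $|F|$: the separation of levels in Lemma~\ref{l-module}, and an induction on $c$ which precedes the induction on $|F|$.

\subsubsection*{Lie rings and algebras}

For a right module $W$ over a Lie ring and a subset $X$ of that ring, $WX^s$ denotes the span of the products $wx_1\cdots x_s$ with $w\in W$ and $x_i\in X$.

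\begin{lemma}\label{l-module}
Suppose that $FH$ acts on a solvable Lie $R$-algebra $A$ of derived length $k$ with $C_A(F)=0$. Let $W$ be an $A$-module such that $W(C_A(H)^f)^c=0$ for all $f\in F$, where $c\ge1$. Then $WA^{s^k}=0$ for $s=c^2q^q$.
\end{lemma}

\begin{proof}
First let $A$ be abelian, so that its elements act by commuting operators. Put $C[i]=C_{A[i]}(H)$. By Lemma~\ref{l-level}(b), a product of $cq^q$ elements of one level $A[i]$ is a sum of products each having $c$ factors from the same $C[i]^z$. Such a product therefore annihilates $W$.

Next consider levels $i_1<\dots<i_c$. Let $Q$ be the $RF$-submodule of $A^{\otimes c}$ generated by the tensors with all factors in $C_A(H)$. By hypothesis, $Q$ is mapped to zero in $\operatorname{End}W$. We claim that for $0\le r\le c$ it contains
$$A[i_1]\otimes\dots\otimes A[i_r]\otimes C[i_{r+1}]\otimes\dots\otimes C[i_c].$$
This is clear for $r=0$. To pass from $r$ to $r+1$, apply the elements of $F_{i_{r+1}}$. They map each of the first $r$ factors onto itself and centralize the factors after the $(r+1)$th, while the images of $C[i_{r+1}]$ span $A[i_{r+1}]$. This proves the claim, and so a product of $c$ elements of distinct levels annihilates $W$.

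Among $s$ elements, each lying in some level, there are either $c$ of distinct levels or $cq^q$ of the same level. Hence $WA^s=0$.

In general let $B=A^{(k-1)}$. Then $W\supseteq WB\supseteq\dots\supseteq WB^s=0$ is a series of $A$-submodules. By Lemma~\ref{l-level}(a), the action of $A/B$ on each factor satisfies the hypotheses. Induction on $k$ finishes the proof.
\end{proof}

From now on $M$ is the character group of $F_1$. It is an elementary abelian $\ell$-group for some prime $\ell$, and it grades every Lie $R$-algebra on which $FH$ acts. The next lemma adapts the metabelian arguments of \cite{kms} and \cite{cm}.

\begin{lemma}\label{l-metab}
Suppose that $FH$ acts on a solvable Lie $R$-algebra $L$ of derived length $k$, with $C_L(F)=0$ and $C_L(H)$ of class at most $c$, where $c\ge1$. Suppose also that \eqref{e-zero} holds and that $M$ is $N_4$-cyclic, where $N_4=\max\{N_1(c,q),q^{c+1}\}$. Then $L$ is nilpotent of $(c,q,u,k)$-bounded class.
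\end{lemma}

\begin{proof}
If $L^{(1)}$ and $L/L^{(2)}$ are nilpotent, then $L$ is nilpotent of class bounded in terms of their classes; see \cite{chao} and \cite[\S\,3]{kms}. By induction on $k$ we may therefore assume that $L$ is metabelian. The operators $\ad x$ then commute on $V=[L,L]$. We first find a $(c,q,u)$-bounded number $w$ such that
\begin{equation}\label{e-engel}
[V_b,{}_wL_a]=0\qquad\text{for all }a,b\in M.
\end{equation}
For $a=0$ we have \eqref{e-zero}, so let $a\ne0$.

Suppose that $\ell>N_4$. The sequence $(a,\dots,a)$ of length $c$ is independent by Lemma~\ref{l-const}. The elements $b+ja$ with $0\le j\le q^{c+1}$ are distinct, so by Lemma~\ref{l-ind}(a) one of the sequences $(b+ja,a,\dots,a)$ of length $c+1$ is independent. Lemma~\ref{l-ind}(b) gives $[V_b,{}_{j+c}L_a]=0$.

Suppose that $\ell\le N_4$. Then $M$ is cyclic, and $b+ja=0$ for some $0\le j<N_4$. Since $F_1$ centralizes $V_0$, we have $[C_{V_0}(H),{}_cC_L(H)^z]=0$ for all $z\in F_1$. By Lemma~\ref{l-level}(b) and the pigeonhole principle, $[C_{V_0}(H),{}_{cq^q}L[1]]=0$. The $F$-conjugates of $C_{V_0}(H)$ span $V_0$, and $L[1]$ is $F$-invariant. Hence $[V_0,{}_{cq^q}L[1]]=0$ and $[V_b,{}_{j+cq^q}L_a]=0$. This proves \eqref{e-engel}.

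Now take a commutator $[v,x_1,\dots,x_t]$ with homogeneous entries, where $v\in V$ and $t=w(q^{c+1}+c+2)$. If some degree occurs $w$ times among the $x_i$, it vanishes by \eqref{e-engel}. Otherwise the $x_i$ have more than $q^{c+1}+c+2$ distinct degrees. After absorbing one of them into $v$ if necessary, we may assume that $v$ has non-zero degree. By Lemma~\ref{l-ind}(a) we can successively choose $c$ of the remaining $x_i$ whose degrees, together with that of $v$, form an independent sequence. Moving them next to $v$ gives zero by Lemma~\ref{l-ind}(b).
\end{proof}

\begin{theorem}\label{t-lie}
There are numbers $N(c,q)$ and $g(c,q)$ with the following property. Let $L$ be a Lie ring whose additive group is periodic or torsion-free, for example, a Lie algebra over a field. Suppose that $FH$ acts on $L$ so that $C_L(F)=0$ and $C_L(H)$ is nilpotent of class at most $c$. If every chief factor of $FH$ inside $F$ is $N(c,q)$-cyclic, then $L$ is nilpotent of class at most $g(c,q)$.
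\end{theorem}

\begin{proof}
In the periodic case we treat each $p$-primary ideal separately and replace $F$ by $F_{p'}$. Then in both cases $L$ embeds in $L\otimes R$ for $n=|F|$. So it suffices to prove the assertion for arbitrary Lie $R$-algebras, where $n$ is any multiple of $|F|$.

We use induction on $c$. If $c=0$, then $L=0$ by Lemma~\ref{l-level}(b). Let $c\ge1$ and require that $N(c,q)\ge N(c-1,q)$. Put
$$W=L[1]=\bigoplus_{a\ne0}L_a,\qquad K=\{x\in L_0\mid[W,x]=0\}.$$
Then $K$ is an $FH$-invariant ideal of $L$.

Let $x\in L_a$ with $a\ne0$, and let $y_1,\dots,y_c\in C_{L_0}(H)$. The component of degree $a$ in $[x^*,y_1,\dots,y_c]=0$ is $[x,y_1,\dots,y_c]$. Applying $F$ we obtain
\begin{equation}\label{e-act}
[W,{}_cC_{L_0}(H)^f]=0\qquad\text{for all }f\in F.
\end{equation}
In particular $\gamma_c(C_{L_0}(H))\subseteq K$. By Lemma~\ref{l-level}(a), the fixed points of $H$ in $L_0/K$ form a subalgebra of class at most $c-1$. By induction, $L_0/K$ has class at most $g(c-1,q)$. Now \eqref{e-act} and Lemma~\ref{l-module} give a $(c,q)$-bounded number $u\ge\max\{1,g(c-1,q)\}$ such that
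\begin{equation}\label{e-wu}
[W,{}_uL_0]=0.
\end{equation}

Thus $L/K$ satisfies \eqref{e-zero}. By Lemma~\ref{l-ind}(b) it also satisfies \eqref{e-sel} with $d=c$ and $D=\{0\}$. Define
$$N(c,q)=\max\{N(c-1,q),\,N_3(c,1,q,u),\,N_4\}.$$
By Proposition~\ref{p-sol} and Lemma~\ref{l-metab}, the class of $L/K$ is at most some $(c,q)$-bounded number $v$.

The subalgebra $I=W+[W,W]$ is an ideal, so $[W,{}_vL]\subseteq I\cap K$. The ideal $I\cap K$ commutes with $W$ and lies in $\sum_{a\ne0}[L_a,L_{-a}]$. By \eqref{e-wu} and the Leibniz rule,
$$[I\cap K,{}_{2u}L]=[I\cap K,{}_{2u}L_0]=0.$$
Define $g=g(c,q)=v+2u$. Then $[W,{}_gL]=0$, so every commutator of weight $g+1$ with an entry in $W$ vanishes. Therefore
$$\gamma_{g+1}(L)=\gamma_{g+1}(L_0).$$

The number $g$ does not depend on $F$, and we finish by induction on $|F|$. If $F=F_1$, then $L_0=0$. Otherwise the Frobenius group $(F/F_1)H$ acts on $L_0$ and satisfies the hypotheses, whence $\gamma_{g+1}(L_0)=0$.
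\end{proof}

\subsubsection*{Finite groups}

\begin{theorem}\label{t-class}
Suppose that $FH$ acts on a finite group $G$ so that $C_G(F)=1$ and $C_G(H)$ is nilpotent of class $c$. If every chief factor of $FH$ inside $F$ is either cyclic or an $\ell$-group for a prime $\ell>N(c,q)$, then $G$ is nilpotent of class at most $g(c,q)$. In particular, this bound holds whenever $FH$ is supersolvable.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-kms}(d), $G$ is nilpotent, so it has the same class as the Lie ring $L=\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$. By Lemma~\ref{l-kms}(a), $C_L(F)=0$ and $C_L(H)$ is spanned by images of elements of $C_G(H)$. Hence $C_L(H)$ has class at most $c$, and Theorem~\ref{t-lie} applies.
\end{proof}

The same bound holds for connected Lie groups and torsion-free locally nilpotent groups, by the correspondences used in Corollary~\ref{c-sol}.

\subsubsection*{Examples}

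\begin{example}\label{x-exp}
\emph{The exponent theorem fails for arbitrary kernels.} Let $G$ be the kernel of the reduction map $SL_2(\F_3[t]/(t^m))\to SL_2(\F_3)$, where $m\ge2$. The Frobenius group $FH=PSL_2(\F_3)$ of order $12$ acts on $G$ by conjugation. We take $H$ to be generated by the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

The quaternion subgroup of $SL_2(\F_3)$ spans the full matrix algebra, so $C_G(F)$ consists of scalars and is trivial. An element of $C_G(H)$ has the form $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$ with $a^2=1$ and $a\equiv1\pmod t$, so $a=1$. Thus $C_G(H)$ has exponent $3$. But $G$ contains $\operatorname{diag}(1+t,(1+t)^{-1})$, whose order is at least $m$. This also shows that coprimeness is essential in \cite{shu}.
\end{example}

\begin{example}\label{x-class}
\emph{The number $N(c,q)$ cannot be independent of $q$.} We use the well-known grading of a matrix algebra that underlies orthogonal decompositions \cite{kt}. Let $\ell$ be an odd prime, let $M=\F_\ell^2$, and let $\F$ be a finite field with an element $\zeta$ of order $\ell$. The algebra $A$ with basis $u_a$, $a\in M$, and multiplication
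$$u_au_b=\zeta^{\det(a,b)}u_{a+b}$$
is central simple, and so is the algebra of $\ell\times\ell$ matrices over $\F$. The group $F=\operatorname{Hom}(M,\F^\times)$ acts on $A$ diagonally, with only the scalars fixed. Any non-trivial subgroup $H\le SL_2(\F_\ell)$ of order prime to $\ell$ acts by permuting the $u_a$, and $FH$ is a Frobenius group. All these automorphisms of $A$ are inner.

Take $H$ cyclic of order $q=\ell+1$. Its fixed subalgebra is the centralizer of one matrix and has dimension $1+(\ell^2-1)/q=\ell$. This matrix is therefore non-derogatory, and its centralizer is commutative. Let $G$ be the kernel of $SL_\ell(\F[t]/(t^m))\to SL_\ell(\F)$. Then $C_G(F)=1$ and $C_G(H)$ is abelian. Since $\mathfrak{sl}_\ell(\F)$ is perfect, the class and the derived length of $G$ tend to infinity with $m$. Hence $N(c,q)\ge q-1$ for all $c\ge1$.
\end{example}

\begin{example}
\emph{Theorem~\ref{t-sol} does not extend to supersolvable $FH$.} In the preceding construction take $\ell=3$, $\F=\F_4$, and $H=\{\pm1\}$. Then $FH$ is supersolvable of order $18$ and acts on the perfect Lie algebra $L=\mathfrak{sl}_3(\F_4)$ with $C_L(F)=0$. The generator of $H$ acts as conjugation by an involution $\tau$, whose Jordan blocks have sizes $2$ and $1$. So $C_L(H)$ preserves the flag $\operatorname{im}(\tau-1)\subset\ker(\tau-1)$ and is solvable.
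\end{example}

\begin{example}
\emph{A condition on the additive group is needed in Theorem~\ref{t-lie} and in \cite[Theorem~5.6(c)]{kms}.} Let $\rho$ be a primitive complex cube root of unity, and let $\varepsilon\colon\Z[\rho]\to\F_3$ be the ring homomorphism with $\varepsilon(\rho)=1$. Choose $\zeta,\mu\in\F_{81}$ of multiplicative orders $5$ and $16$, so that $\zeta^9=\zeta^{-1}$ and $\mu^9=-\mu$. Make $L=\Z[\rho]\oplus\F_{81}$ a Lie ring in which both summands are abelian and
$$[v,x]=\varepsilon(x)\mu v\qquad(x\in\Z[\rho],\ v\in\F_{81}).$$
The maps
$$\varphi\colon(x,v)\mapsto(\rho x,\zeta v),\qquad h\colon(x,v)\mapsto(-\bar x,v^9)$$
are automorphisms of $L$. They generate a Frobenius group with cyclic kernel $\langle\varphi\rangle$ of order $15$ and complement $\langle h\rangle$ of order $2$. We have $C_L(\varphi)=0$. The subring $C_L(h)=\sqrt{-3}\,\Z\oplus\F_9$ is abelian, because $\varepsilon(\sqrt{-3})=0$. Nevertheless $L$ is not nilpotent, since $[\F_{81},L]=\F_{81}$.
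\end{example}

\end{document}
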